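\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddb}{\ii\partial\bar\partial}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
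\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pardeg}{\operatorname{par\,deg}}
\newcommand{\parc}{\operatorname{par\,c}}
\newcommand{\parch}{\operatorname{par\,ch}}

\begin{document}

\title[Parabolic polystability for KE cone metrics]
{A short proof of parabolic polystability for K\"ahler--Einstein cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q20; Secondary 53C07, 14J60}
\keywords{Cone metrics, parabolic Higgs bundles, polystability, Stokes' theorem}

\begin{abstract}
De Borbon proved that a K\"ahler--Einstein metric with cone singularities along a simple
normal crossing divisor forces the parabolic tangent bundle to be polystable, and likewise
the parabolic versions of Tian's extension and of Simpson's Higgs bundle. We give a short
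proof of these theorems under the same hypotheses. The exact Chern--Weil formula for
subsheaves is replaced by an inequality, which follows from one integration by parts. No
theory of currents and no regularity theory for cone metrics is needed. The resulting
polystability criterion allows arbitrary parabolic weights and any K\"ahler metric with
bounded potential on the complement of the divisor.
\end{abstract}

\maketitle

\section{Introduction}

A smooth K\"ahler--Einstein metric on a compact \(n\)-fold solves the Hermitian--Einstein
equation on the tangent bundle, which is therefore polystable
\cite[Ch.~V, \S8]{Kobayashi}. If the Einstein constant is not zero, the metric also yields
a polystable object of rank \(n+1\): Tian's extension \cite{Tian92} in the positive case and
Simpson's Higgs bundle \cite{Simpson} in the negative case. De Borbon \cite{dB} has extended
these facts, and the Miyaoka--Yau inequality that they imply, to metrics with cone
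singularities. The purpose of this note is to prove his theorems in a shorter and more
elementary way.

Throughout, \(X\) is a connected compact K\"ahler \(n\)-fold, \(D_1,\dots,D_N\) are the
components of a simple normal crossing divisor \(D\), and \(\Xo:=X\setminus D\). We are
given real numbers \(\beta_i\in(0,1)\), and we write \(w_i:=1-\beta_i\) and
\(\Delta:=\sum_iw_iD_i\). The next four statements are Theorems A--D of \cite{dB}. In each
of them \(\omega\) is a cone metric with angle \(2\pi\beta_i\) along \(D_i\) and class
\(\Omega\) (Definition~\ref{def:cone}), and \(\Ric(\omega)=\lambda\omega\) on \(\Xo\).

\begin{theoremA}
The parabolic bundle \(TX_*\) defined by
\begin{equation}\label{eq:TX}
 F^i_c(TX_*):=TD_i\quad(0\le c<w_i),\qquad
 F^i_c(TX_*):=TX|_{D_i}\quad(w_i\le c<1)
\end{equation}
is \(\Omega\)-polystable.
\end{theoremA}

\begin{theoremB}
If \(\lambda>0\) and the class of the extension
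\(0\to\cO_X\to E\xrightarrow{p}TX\to0\) lies in \(\C^*\cdot\Omega\), then the filtrations
\(p^{-1}(F^i_c(TX_*))\) make \(E\) an \(\Omega\)-polystable parabolic bundle.
\end{theoremB}

\begin{theoremC}
If \(\lambda<0\), then \(E=\cO_X\oplus TX\), with the filtrations
\(\cO_{D_i}\oplus F^i_c(TX_*)\) and the Higgs field \(\theta(v)(f,v'):=(0,fv)\), is an
\(\Omega\)-polystable parabolic Higgs bundle.
\end{theoremC}

With \(\iota_i\) the inclusion of \(D_i\) in \(X\), the Chern classes of the pair are
\begin{align*}
 c_1(X,\Delta)&:=c_1(X)-\sum_iw_i[D_i],\\
 c_2(X,\Delta)&:=c_2(X)-\sum_iw_i(\iota_i)_*c_1(TD_i)+\sum_{i<j}w_iw_j[D_i][D_j].
\end{align*}

\begin{theoremD}
If \(n\ge2\), then
\(\bigl(2(n+1)c_2(X,\Delta)-n\,c_1(X,\Delta)^2\bigr)\cdot\Omega^{n-2}\ge0\).
\end{theoremD}

The argument in \cite{dB} rests on an exact formula for the parabolic degree of a subsheaf.
That formula says that a certain function \(u\), the logarithm of a renormalized
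determinant, has Laplacian of total integral zero. Its proof takes upper and lower bounds
for \(u\), weighted integral estimates, a logarithmic cut-off, and the Skoda--El Mir and
support theorems for currents \cite[Lemmas 2.10 and 3.3--3.6]{dB}.

Our point is that polystability, including the splitting in the case of equal slopes, needs
only that this integral be \emph{nonpositive}. For that, the upper bound on \(u\) is enough.
We cut off along the level sets of \(u\) itself, perturbed by a small logarithmic pole along
\(D\). The error term then has a sign and does not have to be estimated
(Lemma~\ref{lem:stokes}). The same lemma replaces the use of Bedford--Taylor theory.

There are two further simplifications. We obtain the stable summands from a maximal
orthogonal decomposition, which avoids the induction on the rank and the structure theory of
parabolic summands \cite[Lemmas 3.8 and 3.10]{dB}. In Theorem~B, an estimate for a
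logarithmic potential on a disc replaces the conical \(C^{2,\alpha,\beta}\) regularity
theorem of Guenancia--P\u{a}un \cite{GP}.

Theorems A, B and C are thus proved from textbook material. Theorem~D follows from them as
it does in \cite{dB}, with the same external input: the Bogomolov--Gieseker inequality in the
preprint \cite{JLBG} of Jiang and Li. The exact degree formula is neither used nor reproved.

\subsection*{Previous work}
The closest work is \cite{dB}. Besides the statements, we take from it the notion of a
uniformly adapted metric, the function \(u\) and the idea of bounding it above, the growth
argument that extends projections across \(D\), and the deduction of Theorem~D. Everything
we need of this is proved below. The metrics on the bundles of rank \(n+1\) are those of
Tian and Simpson, as in \cite{dB}.

Earlier, Keller and Zheng \cite{KZ} treated the tangent bundle for a smooth divisor and
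small cone angles, and Song and Wang \cite{SW} obtained the Chern number inequality for a
smooth divisor. For logarithmic and orbifold tangent sheaves and their extensions, see
Guenancia \cite{Gue}, Guenancia--Taji \cite{GT}, C.~Li \cite{ChiLi} and Dailly
\cite{Dailly}.

The principle behind Lemma~\ref{lem:stokes} is not new. It is a variant of the divergence
theorems for manifolds that are parabolic in the sense of potential theory
\cite{Atsuji,VV}, and of the fact that passing to non-pluripolar products can only lose mass
\cite{BEGZ}. Adding a small barrier along the divisor is a standard device for cone metrics;
compare Jeffres \cite{Jeffres}.

\subsection*{Outline}
Definitions are recalled in Section~\ref{sec:background}. Section~\ref{sec:criterion}
contains the main argument, a polystability criterion that covers bundles with and without a
Higgs field. Sections~\ref{sec:A}--\ref{sec:C} check its hypotheses for Theorems A, B and C,
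and Section~\ref{sec:D} deduces Theorem~D.

\subsection*{AI declaration}
This note, including its proofs, was written by an AI system.

\section{Background}\label{sec:background}

\subsection{Parabolic bundles}
Our conventions are those of \cite{Mochizuki,dB}. A \emph{parabolic bundle} \(E_*\) is a
holomorphic vector bundle \(E\) on \(X\) with, for each \(i\), an increasing right continuous
family of subbundles \(F^i_c\subset E|_{D_i}\), \(c\in[0,1)\), which reaches \(E|_{D_i}\)
after finitely many jumps. Its graded pieces are \(\Gr^i_c:=F^i_c/F^i_{<c}\), where
\(F^i_{<0}=0\).

An \emph{adapted chart} at a point of \(D\) is a unit coordinate polydisc \(U\) centred
there in which, after renumbering, the components of \(D\) are \(D_j=\{z_j=0\}\),
\(j\le\ell\). We shrink and rescale such charts freely. For \(b\in\R^\ell\) put
\(|z|^b:=\prod_{j\le\ell}|z_j|^{b_j}\). A holomorphic frame \((e_\alpha)\) of \(E|_U\) is
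\emph{adapted}, with weights \(a_\alpha=(a_{\alpha j})\in[0,1)^\ell\), if each \(F^j_c\) is
spanned by the \(e_\alpha\) with \(a_{\alpha j}\le c\). One calls \(E_*\) \emph{locally
abelian} if such frames exist near every point of \(D\).

A \emph{Higgs field} on \(E_*\) is a holomorphic section \(\theta\) of
\(\End E\otimes\Omega^1_X(\log D)\) such that \(\theta\wedge\theta=0\) and \(\theta(v)\)
preserves all \(F^i_c\) for every local holomorphic vector field \(v\) tangent to \(D\).

Let \(\cV\subset E\) be a nonzero saturated subsheaf. Near a general point of \(D_i\), the
intersections \(\cV|_{D_i}\cap F^i_c\) form a filtration by subbundles. Using the ranks of
its graded pieces, set
\begin{gather*}
 \delta_i(\cV):=\sum_cc\,\rk\Gr^i_c(\cV_*),\qquad
 \parc_1(\cV_*):=c_1(\cV)-\sum_i\delta_i(\cV)[D_i],\\
 \pardeg_\Omega(\cV_*):=\parc_1(\cV_*)\cdot\frac{\Omega^{n-1}}{(n-1)!},\qquad
 \mu_\Omega(\cV_*):=\frac{\pardeg_\Omega(\cV_*)}{\rk\cV}.
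\end{gather*}
The pair \((E_*,\theta)\) is \emph{\(\Omega\)-stable} if
\(\mu_\Omega(\cV_*)<\mu_\Omega(E_*)\) whenever \(\cV\ne E\) is \(\theta\)-invariant. It is
\emph{\(\Omega\)-polystable} if the bundle, the filtrations and \(\theta\) decompose
simultaneously into stable summands of one slope. For bundles without a Higgs field take
\(\theta=0\).

\subsection{Uniformly adapted metrics}
The symbol \(\asymp\) means that each side is at most a constant times the other.

\begin{definition}
A smooth Hermitian metric \(h\) on \(E|_{\Xo}\) is \emph{uniformly adapted} to \(E_*\) if
near each point of \(D\) there is an adapted frame in which
\begin{equation}\label{eq:model}
 \Bigl|\sum_\alpha v^\alpha e_\alpha\Bigr|_h\asymp\sum_\alpha|v^\alpha|\,|z|^{-a_\alpha}.
\end{equation}
\end{definition}

For an increasing multi-index \(I\) let \(e_I:=\bigwedge_{\alpha\in I}e_\alpha\) and
\(a_I:=\sum_{\alpha\in I}a_\alpha\). Equivalent metrics induce equivalent metrics on
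exterior powers, so \eqref{eq:model} gives
\begin{equation}\label{eq:wedge}
 \Bigl|\sum_I\Theta^Ie_I\Bigr|_h\asymp\sum_I|\Theta^I|\,|z|^{-a_I}
 \qquad\text{on }\Lambda^kE .
\end{equation}

Let \(\rho_i\) be the norm of the canonical section of \(\cO_X(D_i)\) in a fixed smooth
metric, and let \(\eta_i\) be the first Chern form of that metric. Then
\(\rho_j\asymp|z_j|\) in adapted charts, and \(\ddb\log\rho_i^2=-2\pi\eta_i\) on \(\Xo\).

\subsection{Saturated subsheaves and Chern--Weil}
A saturated subsheaf \(\cV\subset E\) of rank \(k\) is a subbundle away from an analytic set
\(Z\) of codimension at least two. The inclusion induces a holomorphic map
\(\varsigma:L\to\Lambda^kE\) on \(X\), where \(L:=\det\cV\) is a line bundle, and
\(\varsigma\) has no zeros outside \(Z\) \cite[Ch.~V]{Kobayashi}.

Let \(\omega\) be a K\"ahler form on \(\Xo\) and \(h\) a Hermitian metric on \(E|_{\Xo}\),
with curvature \(F_h\). Put \(\Phi:=\omega^{n-1}/(n-1)!\) and \(dV:=\omega^n/n!\), so that
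\(\sigma\wedge\Phi=(\Lambda_\omega\sigma)\,dV\) for \((1,1)\)-forms \(\sigma\). We denote
by \((\phi^b)\) a local unitary coframe, \(\omega=\ii\sum_b\phi^b\wedge\bar\phi^b\).

On \(\Xo\setminus Z\), let \(P=P_\cV\) be the orthogonal projection onto \(\cV\) and
\(F_\cV\) the curvature of \(h|_\cV\). The Gauss--Codazzi equation
\cite[Ch.~I, \S6]{Kobayashi} gives
\begin{equation}\label{eq:GC}
 \ii\Lambda_\omega\tr F_\cV=\tr(P\,\ii\Lambda_\omega F_h)-|\bar\partial P|^2 .
\end{equation}
If \(\theta=\sum_b\theta_b\phi^b\) preserves \(\cV\), then \(\theta_bP=P\theta_bP\), and so
\begin{equation}\label{eq:higgs}
 \tr\bigl(P\,\ii\Lambda_\omega[\theta,\theta^*]\bigr)
 =\sum_b\bigl(|P\theta_b|^2-|\theta_bP|^2\bigr)
 =\sum_b|P\theta_b(\Id-P)|^2=|[\theta,P]|^2 .
\end{equation}

\subsection{K\"ahler cone metrics}

\begin{definition}\label{def:cone}
A K\"ahler form \(\omega\) on \(\Xo\), with Hermitian metric \(g\), is a \emph{cone metric}
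with angles \(2\pi\beta_i\) and class \(\Omega\) if the following hold.
\begin{enumerate}
\item[(C1)] \(\omega=\omega_0+\ddb\psi\), where \(\omega_0\in\Omega\) is a K\"ahler form on
\(X\) and \(\psi\in C^\infty(\Xo)\) is bounded.
\item[(C2)] In an adapted chart at each point of \(D\),
\(g\asymp\sum_{j\le\ell}|z_j|^{2\beta_j-2}|dz_j|^2+\sum_{j>\ell}|dz_j|^2\).
\end{enumerate}
\end{definition}

We write \(\Vol:=\Omega^n/n!\).

\section{The polystability criterion}\label{sec:criterion}

\begin{theorem}\label{thm:criterion}
Let \(\omega\) be a K\"ahler form on \(\Xo\) satisfying \textup{(C1)}. Suppose that a
locally abelian parabolic Higgs bundle \((E_*,\theta)\) carries a uniformly adapted metric
\(h\) with
\begin{equation}\label{eq:HE}
 \ii\Lambda_\omega\bigl(F_h+[\theta,\theta^*]\bigr)=\kappa\Id_E\qquad\text{on }\Xo
\end{equation}
for some \(\kappa\in\R\). Then \((E_*,\theta)\) is \(\Omega\)-polystable, with slope
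\(\kappa\Vol/2\pi\).
\end{theorem}

It will follow from a degree inequality.

\begin{proposition}\label{prop:degree}
In the situation of Theorem~\ref{thm:criterion}, every saturated \(\theta\)-invariant
subsheaf \(\cV\subset E\) of rank \(k\ge1\) satisfies
\begin{equation}\label{eq:degree}
 2\pi\pardeg_\Omega(\cV_*)
 +\int_{\Xo\setminus Z}\bigl(|\bar\partial P_\cV|^2+|[\theta,P_\cV]|^2\bigr)\,dV
 \le k\kappa\Vol .
\end{equation}
Equality holds for \(\cV=E\).
\end{proposition}

Theorem~\ref{thm:criterion} contains the polystability statements of
\cite[Theorem~3.1 and Proposition~6.2]{dB}. Those assume in addition (C2), a bound on
\(\theta\), and that the only positive weight along \(D_i\) is \(w_i\), with multiplicity at
most one. For criteria under other compatibility conditions on \(h\), see J.~Li \cite{Li}
and Jiang--Li \cite{JLKH}. For singular base metrics without parabolic weights, see Chen
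\cite{Chen} and Jinnouchi \cite{Jin}.

\subsection{A Stokes inequality}

\begin{lemma}\label{lem:stokes}
Let \(S\) be a product of \(n-1\) K\"ahler forms on \(\Xo\) with
\(\int_{\Xo}\omega_0\wedge S<\infty\). Let \(u:\Xo\to[-\infty,\infty)\) be continuous,
bounded above, and smooth on \(Y:=\{u>-\infty\}\). If the negative part of
\(\ddb u\wedge S\) is integrable on \(Y\), then so is the positive part, and
\[
 \int_Y\ddb u\wedge S\le0 .
\]
If moreover \(u\) is bounded, the integral is zero.
\end{lemma}

\begin{proof}
For \(\varepsilon>0\) put \(v:=u+\varepsilon\sum_i\log\rho_i^2\). The forms \(\eta_i\) are
smooth on \(X\), so
\begin{equation}\label{eq:perturb}
 |\ddb v\wedge S-\ddb u\wedge S|\le C\varepsilon\,\omega_0\wedge S\qquad\text{on }Y.
\end{equation}
Since \(u\) is bounded above, \(v\) tends to \(-\infty\) along \(D\). Hence each set
\(\{v\ge-T\}\) is a compact subset of \(Y\). Choose a smooth nondecreasing function \(\chi\)
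equal to \(0\) on \((-\infty,0]\) and to \(1\) on \([1,\infty)\). Then \(\chi(v+T)\) has
compact support in \(Y\), and because \(S\) is closed and positive,
\[
 \int_Y\chi(v+T)\,\ddb v\wedge S
 =-\int_Y\chi'(v+T)\,\ii\partial v\wedge\bar\partial v\wedge S\le0 .
\]
Let \(T\to\infty\), and apply monotone convergence to the positive and negative parts of
\(\ddb v\wedge S\). The negative part is integrable by \eqref{eq:perturb}, so
\(\ddb v\wedge S\) is integrable and its integral is nonpositive. By \eqref{eq:perturb}
again, \(\ddb u\wedge S\) is integrable, with integral at most
\(C\varepsilon\int_{\Xo}\omega_0\wedge S\). Now let \(\varepsilon\to0\). If \(u\) is bounded,
what we have proved applies to \(-u\) as well.
\end{proof}

A first consequence is the following well-known fact.

\begin{lemma}\label{lem:classes}
Assume \textup{(C1)}, and let \(\eta\) be a smooth closed real \((1,1)\)-form on \(X\). Then
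\(\eta\wedge\Phi\) and \(dV\) are integrable on \(\Xo\), with integrals
\([\eta]\cdot\Omega^{n-1}/(n-1)!\) and \(\Vol\).
\end{lemma}

\begin{proof}
For \(S\) as in Lemma~\ref{lem:stokes} we have \(\ddb\psi\wedge S\ge-\omega_0\wedge S\). As
\(\psi\) is bounded, that lemma gives
\(\int_{\Xo}\omega\wedge S=\int_{\Xo}\omega_0\wedge S<\infty\). If \(\eta\) is K\"ahler, we
may therefore replace the factors \(\omega_0\) by \(\omega\), one at a time, in
\(\int\eta\wedge\omega_0^{n-1}\) and in \(\int\omega_0^n\). A general \(\eta\) is a
difference of two K\"ahler forms.
\end{proof}

\subsection{The determinant estimate}
Let \(\cV\subset E\) be saturated of rank \(k\ge1\), and abbreviate
\(\delta_i:=\delta_i(\cV)\). Fix a smooth metric \(q\) on \(L=\det\cV\). Measuring
\(\varsigma\) with \(q\) and \(h\), define
\[
 u:=\log|\varsigma|^2+\sum_i\delta_i\log\rho_i^2\ :\ \Xo\longrightarrow[-\infty,\infty).
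\]

\begin{lemma}\label{lem:upper}
The function \(u\) has a finite supremum. For \(\cV=E\) it is bounded.
\end{lemma}

\begin{proof}
By compactness it suffices to work near a point of \(D\), in a frame satisfying
\eqref{eq:model}. Let \(\Theta=\sum_I\Theta^Ie_I\) be the image under \(\varsigma\) of a
local generator of \(L\), and let \(\delta:=(\delta_1,\dots,\delta_\ell)\). By
\eqref{eq:wedge},
\begin{equation}\label{eq:ulocal}
 e^{u/2}\asymp\sum_I|\Theta^I|\,|z|^{\delta-a_I}.
\end{equation}
If \(\cV=E\), there is one term, in which \(a_I=\delta\) and \(\Theta^I\) has no zeros. So
\(u\) is bounded.

In general, fix \(j\le\ell\) and a general point \(x\in D_j\cap U\). Splitting the induced
filtration near \(x\), we find a frame \(v_1,\dots,v_k\) of \(\cV\) with
\(v_\gamma|_{D_j}\in F^j_{c_\gamma}\) and \(\sum_\gamma c_\gamma=\delta_j\). The
\(e_\alpha\)-coefficient of \(v_\gamma\) is divisible by \(z_j\) if
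\(a_{\alpha j}>c_\gamma\). As all weights lie in \([0,1)\), \eqref{eq:model} gives
\(|v_\gamma|_h\le C|z_j|^{-c_\gamma}\) near \(x\). Therefore
\[
 |\Theta^I|\,|z_j|^{-a_{Ij}}\le C|\Theta|_h\le C'\prod_\gamma|v_\gamma|_h
 \le C''|z_j|^{-\delta_j}\qquad\text{near }x .
\]
Thus a nonzero \(\Theta^I\) vanishes along \(\{z_j=0\}\) to an order
\(m_j\ge a_{Ij}-\delta_j\). This holds for each \(j\), and the holomorphic function
\(\Theta^I\) is divisible on \(U\) by \(\prod_jz_j^{m_j}\). Hence all terms of
\eqref{eq:ulocal} are bounded on a smaller polydisc.
\end{proof}

\subsection{Proof of the degree inequality}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
The smooth form \(\eta:=c_1(L,q)-\sum_i\delta_i\eta_i\) represents \(\parc_1(\cV_*)\), and
\(\ddb u=2\pi\eta-\ii\tr F_\cV\) on \(\Xo\setminus Z\). By \eqref{eq:GC}, \eqref{eq:higgs}
and \eqref{eq:HE},
\[
 \ddb u\wedge\Phi=2\pi\,\eta\wedge\Phi-k\kappa\,dV
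 +\bigl(|\bar\partial P_\cV|^2+|[\theta,P_\cV]|^2\bigr)\,dV
\]
on \(\Xo\setminus Z\), which has full measure in \(\{u>-\infty\}\). The last term is
nonnegative. By Lemma~\ref{lem:classes}, the first two terms are integrable, with total
integral \(2\pi\pardeg_\Omega(\cV_*)-k\kappa\Vol\), and
\(\omega_0\wedge\omega^{n-1}\) is integrable too. In view of Lemma~\ref{lem:upper}, both
assertions now follow from Lemma~\ref{lem:stokes} with \(S=\omega^{n-1}\).
\end{proof}

\subsection{Proof of the polystability criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Call a holomorphic endomorphism \(P\) of \(E|_{\Xo}\) a \emph{reducing projection} if
\(P^2=P=P^*\) and \([\theta,P]=0\).

\emph{Extension across \(D\).} Given such a \(P\), write
\(Pe_\alpha=\sum_\gamma P_{\gamma\alpha}e_\gamma\) in a frame satisfying \eqref{eq:model}.
From \(|Pe_\alpha|_h\le|e_\alpha|_h\) we get
\(|P_{\gamma\alpha}|\le C|z|^{a_\gamma-a_\alpha}\). By the Cauchy estimates, a power
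\(z_j^m\) can occur in the Laurent series of \(P_{\gamma\alpha}\) only if
\(m\ge a_{\gamma j}-a_{\alpha j}>-1\). So \(P_{\gamma\alpha}\) is holomorphic on \(U\), and
it vanishes on \(D_j\) when \(a_{\gamma j}>a_{\alpha j}\). In other words, \(P\) extends to
\(X\) and preserves every \(F^i_c\).

\emph{The decomposition.} Write \(\Id_E=P_1+\dots+P_s\) as a sum of mutually orthogonal
nonzero reducing projections, with \(s\) as large as possible; note that
\(1\le s\le\rk E\). By continuity, the extended \(P_\nu\) are complementary idempotents on
\(X\) that commute with \(\theta\). Since they preserve the filtrations, they decompose
\((E_*,\theta)\) into parabolic Higgs bundles \(E_\nu:=\im P_\nu\).
Proposition~\ref{prop:degree} shows that \(E_*\) has slope \(\mu:=\kappa\Vol/2\pi\) and that
each summand has slope at most \(\mu\). Degrees add, so each summand has slope exactly
\(\mu\).

\emph{Stability of the summands.} Suppose that \(\cV\subset E_\nu\) is saturated and
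\(\theta\)-invariant, with \(0<\rk\cV<\rk E_\nu\) and \(\mu_\Omega(\cV_*)\ge\mu\). It is also
saturated in \(E\), which induces the same filtrations on it. By \eqref{eq:degree},
\(P_\cV\) is holomorphic and commutes with \(\theta\) on \(\Xo\setminus Z\). By Hartogs'
theorem it extends to a reducing projection on \(\Xo\). Replacing \(P_\nu\) by the pair
\(P_\cV\), \(P_\nu-P_\cV\) contradicts the maximality of \(s\).
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

In an adapted chart, the frame \(\partial_{z_1},\dots,\partial_{z_n}\) is adapted to the
filtrations \eqref{eq:TX}, with weights
\begin{equation}\label{eq:weights}
 a_{jj}=w_j,\qquad a_{\alpha j}=0\quad(\alpha\ne j).
\end{equation}
For this frame and \(h=g\), condition \eqref{eq:model} is the same as (C2). Since \(g\) is
K\"ahler, \(\ii\Lambda_\omega F_g\) is the Ricci endomorphism
\cite[Ch.~I, \S7]{Kobayashi}, so
\begin{equation}\label{eq:KE}
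 \ii\Lambda_\omega F_g=\lambda\Id_{TX}.
\end{equation}
Apply Theorem~\ref{thm:criterion} with \(\theta=0\).\qed

\section{Proof of Theorem B}\label{sec:B}

\subsection{A gradient bound}
The following estimate does not use the Einstein equation.

\begin{lemma}\label{lem:gradient}
For every cone metric, \(|\partial\psi|_g\) is bounded on \(\Xo\).
\end{lemma}

\begin{proof}
Work in an adapted chart and fix \(j\le n\). Put \(\beta:=\beta_j\) if \(j\le\ell\) and
\(\beta:=1\) otherwise. By (C2), it suffices to prove
\(|\partial\psi/\partial z_j|\le C|z_j|^{\beta-1}\) for \(0<|z_j|\le\frac12\).

Restrict \(\psi\) to a \(z_j\)-disc not contained in \(D\). We obtain a smooth function
\(f(\zeta)\) on the punctured unit disc with \(|f|\le C\) and
\(|f_{\zeta\bar\zeta}|\le C|\zeta|^{2\beta-2}\), by (C1) and (C2). Here and below, the
constants do not depend on the disc. Since \(|\zeta|^{2\beta-2}\) is in \(L^{1+\epsilon}\)
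for some \(\epsilon>0\), the potential
\[
 G(z):=\frac2\pi\int_{|\zeta|<1}\log|z-\zeta|\,f_{\zeta\bar\zeta}\,dA(\zeta)
\]
is bounded. Then \(f-G\) is bounded and harmonic on the punctured disc. It is therefore
harmonic on the whole disc, with bounded gradient on \(|z|\le\frac12\). Differentiating
\(G\), we find
\[
 |f_z(z)|\le C+C\int_{|\zeta|<1}\frac{|\zeta|^{2\beta-2}}{|z-\zeta|}\,dA(\zeta),
 \qquad0<|z|\le\tfrac12 .
\]
For \(\beta=1\) the integral is bounded. For \(0<\beta<1\) it is at most
\[
 \int_\C\frac{|\zeta|^{\beta-2}}{|z-\zeta|}\,dA(\zeta)
 =|z|^{\beta-1}\int_\C\frac{|\zeta|^{\beta-2}}{|1-\zeta|}\,dA(\zeta),
\]
and the last integral converges.
\end{proof}

\subsection{Tian's metric}
For a closed \((1,1)\)-form \(\sigma\), the operator
\[
 \bar\partial_\sigma(f,v):=\bigl(\bar\partial f+\sigma(v,\cdot),\ \bar\partial v\bigr)
\]
on the smooth bundle \(\C\oplus TX\) defines the extension of \(TX\) by \(\cO_X\) with
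Dolbeault class \([\sigma]\). Rescaling the inclusion \(\cO_X\to E\) rescales the extension
class and changes neither \(p\) nor \(E_*\). We may thus assume that
\[
 E=(\C\oplus TX,\bar\partial_{t\omega_0}),\qquad t:=\sqrt{\lambda/(n+1)} .
\]
Let \(\tau:=\ii t\,\partial\psi\). Then
\(\bar\partial(\tau(v))=\tau(\bar\partial v)+t(\omega-\omega_0)(v,\cdot)\), so the map
\((f,v)\mapsto(f-\tau(v),v)\) is a holomorphic isomorphism from \(E|_{\Xo}\) to
\((\C\oplus T\Xo,\bar\partial_{t\omega})\). Let \(h\) be the pullback of \(1\oplus g\):
\[
 |(f,v)|_h^2=|f-\tau(v)|^2+|v|_g^2 .
\]

\emph{The curvature.} The Chern connection of \((\bar\partial_{t\omega},1\oplus g)\) is
\(\begin{psmallmatrix}d&B\\-B^*&\nabla_g\end{psmallmatrix}\), where
\(B(v):=t\omega(v,\cdot)=\ii t\sum_b\phi^b(v)\bar\phi^b\). As \(B\) is parallel, the
curvature is block diagonal, with blocks \(-B\wedge B^*\) and \(F_g-B^*\wedge B\). By
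\eqref{eq:KE}, applying \(\ii\Lambda_\omega\) to them gives \(nt^2\) and
\((\lambda-t^2)\Id_{TX}\). Our choice of \(t\) makes the two constants equal, so
\(\ii\Lambda_\omega F_h=nt^2\Id_E\).

\emph{The growth.} By Lemma~\ref{lem:gradient}, \(|\tau(v)|\le C|v|_g\), whence
\(|(f,v)|_h\asymp|f|+|v|_g\). In a small adapted chart, take \(e_0:=(1,0)\) and holomorphic
lifts \(e_\alpha=(f_\alpha,\partial_{z_\alpha})\) of the coordinate fields, with
\(f_\alpha\) smooth and bounded. This frame is adapted to \(E_*\), with \(a_0=0\) and the
other weights as in \eqref{eq:weights}. Since \(|z|^{-a_\alpha}\ge1\),
\[
 \Bigl|\sum_{\alpha\ge0}v^\alpha e_\alpha\Bigr|_h
 \asymp\Bigl|v^0+\sum_{\alpha\ge1}f_\alpha v^\alpha\Bigr|
       +\sum_{\alpha\ge1}|v^\alpha||z|^{-a_\alpha}
 \asymp\sum_{\alpha\ge0}|v^\alpha||z|^{-a_\alpha}.
\]
So \(h\) is uniformly adapted, and Theorem~\ref{thm:criterion} with \(\theta=0\) gives
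Theorem~B.\qed

\section{Proof of Theorem C}\label{sec:C}

Any product \(\theta(v)\theta(v')\) is zero, so \(\theta\wedge\theta=0\). If \(v\) is tangent
to \(D\), then \(\theta(v)\) maps \(E|_{D_i}\) into \(TD_i\subset F^i_0\). Thus \(\theta\) is
a Higgs field on \(E_*\). The frame \(1,\partial_{z_1},\dots,\partial_{z_n}\) and (C2) show
that \(h:=1\oplus g\) is uniformly adapted.

Let \((\epsilon_b)\) be the frame dual to \((\phi^b)\). The component \(\theta_b\) sends
\(1\) to \(\epsilon_b\) and kills \(TX\), so
\(\ii\Lambda_\omega[\theta,\theta^*]=\sum_b[\theta_b,\theta_b^*]=(-n)\oplus\Id_{TX}\). With
\(t:=\sqrt{-\lambda/(n+1)}\), equation \eqref{eq:KE} yields
\[
 \ii\Lambda_\omega\bigl(F_h+[t\theta,t\theta^*]\bigr)
 =(-nt^2)\oplus(\lambda+t^2)\Id_{TX}=-nt^2\Id_E .
\]
By Theorem~\ref{thm:criterion}, \((E_*,t\theta)\) is polystable. So is \((E_*,\theta)\),
because multiplying a Higgs field by \(t\ne0\) does not change its invariant subsheaves.\qed

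\section{Proof of Theorem D}\label{sec:D}

This section follows \cite[\S7]{dB}, except for the treatment of the summands and of the case
\(\lambda=0\).

\subsection{Parabolic Chern classes}
The second Chern character of a locally abelian parabolic bundle is
\cite[\S3.1]{Mochizuki}
\begin{align*}
 \parch_2(E_*)=\ch_2(E)
 &+\sum_{i,c}\Bigl(\frac{c^2}{2}\rk(\Gr^i_c)\,[D_i]^2-c\,(\iota_i)_*c_1(\Gr^i_c)\Bigr)\\
 &+\sum_{i<j}\sum_W\Bigl(\sum_\alpha a_{\alpha i}a_{\alpha j}\Bigr)[W].
\end{align*}
Here \(W\) runs over the components of \(D_i\cap D_j\), and the \(a_\alpha\) are the weights
of an adapted frame at a point of \(W\). Both \(\parc_1\) and \(\parch_2\) are additive in
direct sums.

Let \((E_*,\theta)\) be the bundle of Theorem~B, with \(\theta=0\), if \(\lambda>0\), and that
of Theorem~C if \(\lambda<0\). If \(\lambda=0\), take the parabolic bundle of Theorem~C with
zero Higgs field; it is polystable by the computation of Section~\ref{sec:C} with \(t=0\). In
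every case \((E_*,\theta)\) is polystable of rank \(n+1\), there is a surjection
\(p:E\to TX\) with kernel \(\cO_X\), and \(F^i_c=p^{-1}(F^i_c(TX_*))\).

The only graded piece of positive weight along \(D_i\) is the normal bundle
\(\cO_X(D_i)|_{D_i}\), and the sum over \(W\) vanishes by \eqref{eq:weights}. Therefore
\(\parc_1(E_*)=c_1(X,\Delta)\) and
\begin{equation}\label{eq:ch2}
 \parch_2(E_*)=\ch_2(TX)+\sum_i\Bigl(\frac{w_i^2}2-w_i\Bigr)[D_i]^2
 =\frac12c_1(X,\Delta)^2-c_2(X,\Delta).
\end{equation}
The second equality uses the adjunction formula
\((\iota_i)_*c_1(TD_i)=c_1(X)[D_i]-[D_i]^2\).

\subsection{The Bogomolov--Gieseker inequality}
We need the following case of \cite[Theorem~A]{JLBG}. That paper uses decreasing filtrations,
which correspond to ours by changing the sign of the index.

\begin{theorem}[Jiang--Li]\label{thm:BG}
Let \(n\ge2\) and let \(\Omega\) be a K\"ahler class on \(X\). Every \(\Omega\)-stable
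locally abelian parabolic Higgs bundle \((E'_*,\theta')\) of rank \(r\) on \((X,D)\)
satisfies
\[
 \bigl(\parc_1(E'_*)^2-2r\parch_2(E'_*)\bigr)\cdot\Omega^{n-2}\ge0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~D]
Let \(E=\bigoplus_\nu E_\nu\) be a decomposition into stable summands. We first check that
they are locally abelian. In an adapted chart centred at \(x\), the covectors
\(\xi_j:=dz_j\circ p\), \(j\le\ell\), are linearly independent, and
\(F^j_0=\ker\xi_j|_{D_j}\). The decomposition splits this hyperplane, so along \(D_j\) the
covector \(\xi_j\) vanishes on all summands except one, say \(E_{\nu(j)}\). It follows that,
for each \(\nu\), the restrictions \(\xi_j|_{E_\nu}\) with \(\nu(j)=\nu\) are independent at
\(x\). Complete them to a holomorphic coframe of \(E_\nu\) near \(x\). The dual frame is
adapted.

Put \(r_\nu:=\rk E_\nu\), \(\gamma_\nu:=\parc_1(E_{\nu,*})\) and
\(\gamma:=\sum_\nu\gamma_\nu=c_1(X,\Delta)\). The slopes agree, so the real \((1,1)\)-classes
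\(\zeta_\nu:=\gamma_\nu-\frac{r_\nu}{n+1}\gamma\) are primitive. By the Hodge index theorem,
\(\zeta_\nu^2\cdot\Omega^{n-2}\le0\). Applying Theorem~\ref{thm:BG} to each summand gives
\[
 2\parch_2(E_*)\cdot\Omega^{n-2}
 \le\sum_\nu\frac{\gamma_\nu^2}{r_\nu}\cdot\Omega^{n-2}
 =\Bigl(\frac{\gamma^2}{n+1}+\sum_\nu\frac{\zeta_\nu^2}{r_\nu}\Bigr)\cdot\Omega^{n-2}
 \le\frac{\gamma^2\cdot\Omega^{n-2}}{n+1}.
\]
By \eqref{eq:ch2}, this is the inequality of Theorem~D.
\end{proof}

\end{document}
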